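\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{A Short Proof of Optimal Change-Point Detection and Localization
by Penalized Least-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verzelen, Fromont, Lerasle and Reynaud-Bouret proved that least-squares
segmentation with a multiscale penalty returns no spurious change-point,
detects every high-energy change-point, and localizes each of them at the
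parametric rate, however many undetectable change-points are present. We give
a short self-contained proof of this theorem, for the same estimator and on the
same event, including its version for near-minimal penalties. The main step is
that, around an estimated change-point, the centered partial sums of the data
lie under an explicit concave curve. A chord inequality for this curve excludes
spurious change-points, and its tangent gives the localization rate. Neither
chaining nor a law of the iterated logarithm is needed.
\end{abstract}

\section{Introduction}

Deciding whether the mean of a series has changed, and finding where, are
problems that go back at least to Page~\cite{page} and Hinkley~\cite{hinkley}.
We study them in the model
\[
Y_i=\theta_i+\epsilon_i,\qquad i=1,\dots,n,
\]
where $n\ge2$, the $\epsilon_i$ are independent, and
$\E e^{s\epsilon_i}\le e^{s^2/2}$ for all real $s$.

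\subsection{Model and statistical problems}

Let $1=\tau_0^*<\tau_1^*<\dots<\tau_K^*<\tau_{K+1}^*=n+1$ be such that
$\btheta$ equals $\mu_k$ on $[\tau^*_{k-1},\tau^*_k)$, with
$\Delta_k=\mu_{k+1}-\mu_k\ne0$ for $1\le k\le K$. No assumption is made on $K$,
on the spacings or on the heights $\Delta_k$. An estimator $\wh\btau$ is a
subset of $\{2,\dots,n\}$, and we write
$d_k=\min_{b\in\wh\btau}|b-\tau_k^*|$ for its error at $\tau_k^*$.

Verzelen, Fromont, Lerasle and Reynaud-Bouret~\cite{vflr} ask three things of
$\wh\btau$. It should have at most one point in the vicinity of each true
change-point (\textbf{NoSp}). It should have a point near every change-point
whose energy is high enough (\textbf{Detec}). For each of these, $\Delta_k^2d_k$
should have an exponential tail (\textbf{Loc}). Precise statements are given in
Section~\ref{sec:ls}.

\subsection{State of the art}

\paragraph{Penalized least-squares.}
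Errors of order $\Delta_k^{-2}$ were first obtained asymptotically, with $K$
fixed~\cite{yaoau,lm}. Wang, Yu and Rinaldo~\cite{wyr} analyze an $\ell_0$
penalty non-asymptotically by local modifications of the minimizer, assuming
that all change-points are detectable; see also~\cite{zef}. The central theorem
of~\cite{vflr} states that a multiscale penalty achieves \textbf{NoSp},
\textbf{Detec} and \textbf{Loc} without that assumption, at rates that match
their minimax lower bounds. It consists of their Propositions~7 and~8 (large
penalty) and~10 and~11 (near-minimal penalty), in the numbering of the October
2020 arXiv version. Their proof runs through many cases, according to the
positions of the neighboring true and estimated change-points. It also uses a
law of the iterated logarithm and a chaining argument in the style of~\cite{ds}.
We know of no other proof. A fast algorithm for the estimator is given
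in~\cite{lr}.

\paragraph{Multiscale tests.}
Other procedures are built directly from local tests~\cite{fms,ck,pcv,jw}. In
particular, Pilliat, Carpentier and Verzelen~\cite{pcv} obtain \textbf{NoSp} and
detection from a generic aggregation scheme, and Jang and Walther~\cite{jw}
reach the optimal detection constant. These results concern different estimators
and do not imply the theorem above.

\subsection{Our contribution}

We reprove the four propositions in full, by a single argument valid for every
penalty multiplier $L>1$. The theorem, the estimator and the three requirements
are due to~\cite{vflr}, and only the proof is ours. It has three parts.

\paragraph{A concave envelope.}
An estimated change-point can be neither deleted nor moved with profit.
Lemma~\ref{lem:env} merges these two facts into one inequality, from which the
penalty has disappeared except for an exponent. Both \textbf{NoSp} and
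\textbf{Loc} follow from it. Local comparisons come from~\cite{wyr,vflr}. The
lemma can be seen as a noisy, penalized form of Venkatraman's
observation~\cite{venk} that a noiseless CUSUM is maximal at a change-point.

\paragraph{A bound on the residuals.}
Lemma~\ref{lem:res} shows that the fitted value is close to every local average
of the data. Low-energy change-points therefore never have to be examined.
Multiresolution conditions of this kind are familiar from~\cite{dk,boysen,fms}.

\paragraph{Averaging instead of chaining.}
The uniform control of the CUSUM statistics, with its sharp constant, follows
from one application of Markov's inequality. We borrow the averaging idea of
Garsia, Rodemich and Rumsey~\cite{grr}, and we absorb the approximation error
into the maximum as in the usual net bound for operator
norms~\cite[Section~4.4]{versh}.

\medskip
The only outside result we use, beyond elementary inequalities, is Ville's
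inequality~\cite{ville}: a nonnegative supermartingale $(M_j)$ with $M_0=1$
satisfies $\P(\sup_jM_j\ge y)\le1/y$ for all $y>0$.

\subsection{Notation and organization of the paper}

Intervals of indices are intervals of integers, and $\ol y_{a:b}$ is the mean of
a vector $\mathbf y$ over $[a,b)$. A \emph{triad} is a triple of integers
$\bt=(t_1,t_2,t_3)$ with $1\le t_1<t_2<t_3\le n+1$. We set
\[
V(\bt)=\Big(\frac1{t_2-t_1}+\frac1{t_3-t_2}\Big)^{-1},\qquad
\bC(\mathbf y,\bt)=\sqrt{V(\bt)}\,\big(\ol y_{t_2:t_3}-\ol y_{t_1:t_2}\big).
\]
Thus $V(\bt)$ is at most either of the two lengths and increases with each.
Given $q\ge4$, define for $0<v\le n$
\[
\psi(v)=\sqrt{q+2\log(n/v)},\qquad \phi(v)=\sqrt v\,\psi(v),\qquad \phi(0)=0 .
\]
Since $\psi^2\ge4$ and $1+\frac12\log(1/z)\le z^{-1/2}$, we have for $0<z\le1$
\begin{equation}\label{eq:psi}
\psi(v)\le\psi(zv)\le z^{-1/4}\psi(v),\qquad \phi(zv)\le z^{1/4}\phi(v).
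\end{equation}
In particular $\psi$ decreases and $\phi$ increases.

Section~\ref{sec:ls} states the results and Section~\ref{sec:disc} comments on
them. They are proved in Section~\ref{sec:proofs}, except for the deviation
inequality, which is in the appendix.

\section{Penalized least-squares}\label{sec:ls}

\subsection{Definition}

Fix $L>1$ and $q\ge4$. A set $\btau\subset\{2,\dots,n\}$ cuts $[1,n+1)$ into
segments $[a,c)$. Let $\wh\btau$ be any minimizer of
\begin{equation}\label{eq:crit}
\sum_{\text{segments }[a,c)}\Big[\sum_{i=a}^{c-1}(Y_i-\ol Y_{a:c})^2
+L\psi^2(c-a)\Big].
\end{equation}
This is the criterion of~\cite{vflr} plus the constant $Lq$. We call the
segments of $\wh\btau$ the \emph{fitted segments} and put
$\wh T=\wh\btau\cup\{1,n+1\}$.

Write $V_k=V(\tau^*_{k-1},\tau^*_k,\tau^*_{k+1})$ and
$\lambda_k=(\tau_k^*-\tau^*_{k-1})\wedge(\tau^*_{k+1}-\tau_k^*)$. As
in~\cite{vflr}, $\tau_k^*$ has \emph{$(\kappa,q)$-high energy} if
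$|\Delta_k|\sqrt{V_k}>\kappa\,\psi(V_k)$. We use the constants
\[
\ell=2\wedge\frac{9+\sqrt L}{10},\qquad \omega=1-\frac{\ell}{\sqrt L}\in(0,1),
\qquad \eta_L=\frac{\omega^2}2,\qquad \kappa_L=\frac{10^5L}{\eta_L},
\qquad L_0=120^2,
\]
and the event
\[
\cA=\big\{|\bC(\beps,\bt)|\le\ell\,\psi(V(\bt))\text{ for every triad }\bt\big\}.
\]
This is the event $\cA_{L,q}$ of~\cite{vflr}, and it is their $\cA_q$ when
$L\ge L_0$.

\begin{lem}\label{lem:noise}
For any value of $\ell$ in $(1,2]$ and any $q\ge4$,
$\ \P(\cA^c)\le2\big(\frac{8}{\ell-1}\big)^{24}e^{-q/2}$.
\end{lem}

Our choice of $\ell$ satisfies $\ell-1\ge((L\wedge2)-1)/25$. Hence
$\P(\cA)\ge1-e^{-q/4}$ as soon as $q\ge512+96\log\frac1{(L\wedge2)-1}$.

\subsection{First step analysis: global optimality}

\begin{prp}\label{prp:global}
Let $L>1$ and $q\ge4$. The following statements hold on $\cA$.
\begin{enumerate}
\item[(a)] For $0\le k\le K$, the interval $[\tau_k^*,\tau_{k+1}^*]$ contains at
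most two points of $\wh T$. At most one of them lies within
$\eta_L(\tau^*_{k+1}-\tau_k^*)$ of $\tau_k^*$, and at most one lies within that
distance of $\tau^*_{k+1}$.

\item[(b)] \textup{\textbf{(NoSp)}} If $L\ge L_0$, then for $1\le k\le K$ the
interval
$\big[\frac{\tau^*_{k-1}+\tau_k^*}2,\frac{\tau_k^*+\tau^*_{k+1}}2\big]$ contains
at most one point of $\wh\btau$. This remains true when its left end is replaced
by $2$ for $k=1$ and its right end by $n$ for $k=K$.

\item[(c)] \textup{\textbf{(Detec)}} Every $(\kappa_L,q)$-high-energy
change-point $\tau_k^*$ satisfies
\[
d_k\le\min\Big\{\frac{\lambda_k}2,\
\kappa_L\frac{\log(n\Delta_k^2)+q}{\Delta_k^2}\Big\}.
\]

\item[(d)] If $a<\tau_k^*<c$ for a fitted segment $[a,c)$, then the triad
$\bt=(a,\tau_k^*,c)$ satisfies
$|\bC(\btheta,\bt)|\le(\sqrt L+\ell)\,\psi(V(\bt))$.
\end{enumerate}
\end{prp}

As $\sqrt L+\ell=(\sqrt L+2)\wedge(1.1\sqrt L+0.9)$,
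Proposition~\ref{prp:global} and Lemma~\ref{lem:noise} contain Propositions~7
and~10 of~\cite{vflr}. When $K=0$, part (a) says that $\wh\btau$ is empty.

\subsection{Second step analysis: local optimality}

\begin{prp}[\textbf{Loc}]\label{prp:local}
Let $L>1$ and $q\ge4$. For every $(\kappa_L,q)$-high-energy change-point
$\tau_k^*$ and every $x>0$,
\[
\P\Big(\cA\cap\big\{d_k\ge7200\,x/\Delta_k^2\big\}\Big)\le4e^{-x}.
\]
\end{prp}

This contains Propositions~8 and~11 of~\cite{vflr}. The constants and the range
of $x$ do not depend on $L$, even as $L$ approaches $1$.

\paragraph{Hausdorff and Wasserstein bounds.}
Suppose that $L\ge L_0$ and that all change-points have $(\kappa_L,q)$-high
energy. On $\cA$, parts (b) and (c) match $\wh\btau$ one-to-one with the true
change-points, with errors $d_1,\dots,d_K$. Proposition~\ref{prp:local} then
gives, for $D>0$,
\[
\P\Big(\cA\cap\{\max_kd_k\ge D\}\Big)\le4\sum_{k=1}^Ke^{-D\Delta_k^2/7200},
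\qquad
\E\Big[\mathbf 1_\cA\sum_{k=1}^Kd_k\Big]\le
\sum_{k=1}^K\frac4{e^{\Delta_k^2/7200}-1}.
\]

\section{Discussion}\label{sec:disc}

The noise enters only through $\cA$ and, for \textbf{Loc}, through two random
walks started at $\tau_k^*$. Proposition~\ref{prp:global} thus holds on $\cA$
whatever the law of the noise. The constants are explicit but far from optimal,
and they should not guide tuning.

Lemma~\ref{lem:noise} also yields the general CUSUM bound
of~\cite[Lemma~9]{vflr}, as shown at the end of the appendix. The lower bounds,
the single change-point analysis and the post-processing procedure
of~\cite{vflr} are separate results, which we neither use nor reprove.

\section{Proofs for multiple change-points}\label{sec:proofs}

The criterion and the event $\cA$ are invariant under time reversal, under a
change of sign, and under adding a constant to $\btheta$. We use these
symmetries freely.

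\subsection{Preliminary lemmas}

By Pythagoras' theorem and the definition of $\psi$, cutting a segment $[a,c)$
at a point $s\in(a,c)$ changes the criterion~\eqref{eq:crit} by
\begin{equation}\label{eq:cut}
L\psi^2(V(a,s,c))-\bC^2(\bY,(a,s,c)).
\end{equation}
For a given interval $[a,c)$, define
\[
R(s)=\sum_{i=a}^{s-1}(Y_i-\ol Y_{a:c}),\qquad a\le s\le c .
\]
Then $R(a)=R(c)=0$. Let $a\le s<b<s'\le c$ and $p=(b-s)/(s'-s)$. Since
$(1-p)(b-s)=p(s'-b)=V(s,b,s')$, we have
\begin{equation}\label{eq:bridge}
R(b)-(1-p)R(s)-pR(s')=V(s,b,s')\big(\ol Y_{s:b}-\ol Y_{b:s'}\big).
\end{equation}
Taking $(s,s')=(a,c)$ shows that $R(b)^2=V(a,b,c)\,\bC^2(\bY,(a,b,c))$ for every
$b\in(a,c)$.

\begin{lem}[Residuals]\label{lem:res}
If an interval $[s,s')$ of length $h\ge1$ is contained in a fitted segment
$[a,c)$, then
\[
|\ol Y_{s:s'}-\ol Y_{a:c}|\le f(h),\qquad\text{where }
f(v):=3\sqrt L\,\psi(v)/\sqrt v .
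\]
\end{lem}

\begin{proof}
Suppose first that $s-a\ge h$ and $c-s'\ge h$. Cutting at $s$ and $s'$ lowers
the sum of squares by at least $h(\ol Y_{s:s'}-\ol Y_{a:c})^2$ and raises the
penalty by at most $3L\psi^2(h)$. The claim follows from optimality.

Otherwise we may assume $s-a<h$. By optimality \eqref{eq:cut} is nonnegative, so
$|R(j)|\le\sqrt L\,\phi(j-a)$ for all $j\in[a,c]$. As $h\le s'-a\le2h$,
\[
h\,|\ol Y_{s:s'}-\ol Y_{a:c}|=|R(s')-R(s)|
\le(\sqrt2+1)\sqrt L\,\phi(h).\qedhere
\]
\end{proof}

\begin{lem}[Envelope]\label{lem:env}
Let $a<b<c$ be consecutive points of $\wh T$, let $R$ be defined on $[a,c]$ as
above, and put $\rho(s)=\frac{(s-a)(c-s)}{(b-a)(c-b)}$. There is
$\gamma\in[\frac14,\frac12]$ such that
\begin{equation}\label{eq:env}
|R(s)|\le|R(b)|\,\rho(s)^\gamma\qquad\text{for all }s\in[a,c].
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] \textup{(Chord)} On $\cA$, if $a\le s<b<s'\le c$ and $\btheta$ is
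constant on $[s,s')$, then
\[
(1-p)\rho(s)^\gamma+p\,\rho(s')^\gamma\ge\omega,\qquad p=\frac{b-s}{s'-s}.
\]
\item[(ii)] \textup{(Tangent)} For all $s\in[a,b)$,
$\ |\ol Y_{s:b}-\ol Y_{b:c}|\ge\frac14|\ol Y_{a:b}-\ol Y_{b:c}|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=V(a,b,c)$ and $\Gamma=\bC^2(\bY,(a,b,c))$. Deleting $b$ does not lower
the criterion, so \eqref{eq:cut} gives
\begin{equation}\label{eq:del}
\Gamma\ge L\psi^2(V)\ge4L,\qquad |R(b)|\ge\sqrt L\,\phi(V)>0 .
\end{equation}
Moving $b$ to $s\in(a,c)$ does not lower it either. Since $V(a,s,c)=V\rho(s)$
and $1+y\le e^y$,
\[
\bC^2(\bY,(a,s,c))\le\Gamma+2L\log\frac1{\rho(s)}
\le\Gamma\rho(s)^{-2L/\Gamma}.
\]
Multiplying by $V\rho(s)$ gives \eqref{eq:env} with $\gamma=\frac12-L/\Gamma$.
At $s=a$ and $s=c$ both sides of \eqref{eq:env} vanish.

(i) The right side of \eqref{eq:bridge} now involves only the noise. On $\cA$,
by \eqref{eq:del}, its absolute value is at most
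\[
\ell\,\phi(V(s,b,s'))\le\ell\,\phi(V)\le(1-\omega)|R(b)| .
\]
Hence $(1-p)|R(s)|+p|R(s')|\ge\omega|R(b)|$, and we apply \eqref{eq:env}.

(ii) Put $u=\ol Y_{a:b}$, $v=\ol Y_{b:c}$, $m=b-a$, $M=c-b$ and $j=b-s$. We may
assume $u>v$, so that $R(b)=(u-v)\frac{mM}{m+M}>0$. We have
$\rho(s)=(1-\frac jm)(1+\frac jM)\le1-j\frac{M-m}{mM}$ and
$\rho(s)^\gamma\le1+\gamma(\rho(s)-1)$. Thus \eqref{eq:env} yields
\[
\ol Y_{s:b}-\ol Y_{a:c}=\frac{R(b)-R(s)}j\ge\gamma\,(u-v)\frac{M-m}{m+M}.
\]
Adding $\ol Y_{a:c}-v=(u-v)\frac m{m+M}$, we obtain
\[
\ol Y_{s:b}-v\ge(u-v)\frac{(1-\gamma)m+\gamma M}{m+M}\ge\frac{u-v}4.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prp:global}}

We work on $\cA$.

\paragraph{Proof of (a).}
If three consecutive points $a<b<c$ of $\wh T$ lay in $[\tau_k^*,\tau^*_{k+1}]$,
the chord inequality with $(s,s')=(a,c)$ would read $0\ge\omega$, which is
false.

Next, suppose that consecutive points $a<b$ of $\wh T$ lie in
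$[\tau_k^*,\tau_k^*+\eta_L(\tau^*_{k+1}-\tau_k^*)]$. The successor $c$ of $b$
exceeds $\tau^*_{k+1}$ by what precedes. Take $(s,s')=(a,\tau^*_{k+1})$. Then
$p\le\eta_L$, $\rho(s)=0$ and $\rho(s')\le1/p$. The chord inequality gives
$\omega\le p^{1-\gamma}\le\sqrt{\eta_L}$, which is false. The other end of the
interval is symmetric.

\paragraph{Proof of (b).}
Let $b\in\wh\btau$ have neighbors $a<b<c$ in $\wh T$, and put
$m=(b-a)\wedge(c-b)$. We claim that
\begin{equation}\label{eq:close}
\text{some true change-point is at distance less than $m/2$ from $b$.}
\end{equation}
If not, $\btheta$ is constant on $[b-h,b+h)$ for $h=\lceil m/2\rceil$. The
numbers $\rho_\pm=\rho(b\pm h)=(1\pm\frac h{b-a})(1\mp\frac h{c-b})$ satisfy
\[
\rho_++\rho_-\le2,\qquad \rho_+\rho_-\le1-h^2/m^2\le3/4,
\]
so that $(\sqrt{\rho_+}+\sqrt{\rho_-})^2\le2+\sqrt3$. The chord inequality and
the concavity of $y\mapsto y^{2\gamma}$ give
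\[
\omega\le\frac{\rho_+^\gamma+\rho_-^\gamma}2
\le\Big(\frac{\sqrt{\rho_+}+\sqrt{\rho_-}}2\Big)^{2\gamma}
\le\Big(\frac{2+\sqrt3}4\Big)^{1/4}<0.983 .
\]
But $\omega\ge59/60>0.983$ when $L\ge L_0$. This proves \eqref{eq:close}.

If two points $b<b'$ of $\wh\btau$ belonged to the $k$-th interval of (b), then
$\tau_k^*$ would be a nearest true change-point for both. By \eqref{eq:close},
both would be at distance less than $(b'-b)/2$ from $\tau_k^*$, which is
impossible.

\paragraph{Proof of (c).}
Write $\tau,\Delta,\lambda$ for $\tau_k^*,\Delta_k,\lambda_k$, and let
$\xi=|\Delta|/60$. The function $f$ of Lemma~\ref{lem:res} is continuous,
decreasing, and unbounded near $0$. By \eqref{eq:psi}, $f(zv)\le f(v)/z$ for
$0<z\le1$. Since $V_k\le\lambda$, the energy condition gives
\[
f(\eta_L\lambda/3)\le\frac3{\eta_L}f(V_k)
<\frac{9\sqrt L\,|\Delta|}{\eta_L\kappa_L}<\xi .
\]
We may therefore define $r$ and $h$ by
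\begin{equation}\label{eq:r}
f(r)=\xi,\qquad 0<r<\eta_L\lambda/3,\qquad h=\lceil r\rceil\le\lambda .
\end{equation}
Suppose that $d_k\ge h$. Then $[\tau-h,\tau+h)$ lies in one fitted segment. By
Lemma~\ref{lem:res}, the means of $\bY$ over its two halves differ by at most
$2\xi$. On $\cA$, the means of $\beps$ differ by at most
$\ell\,\psi(h/2)/\sqrt{h/2}\le f(h)\le\xi$. Hence $|\Delta|\le3\xi$, which is
false. Therefore
\begin{equation}\label{eq:d}
d_k\le h-1<r<\lambda/2 .
\end{equation}
Finally, $\Delta^2r=180^2L\psi^2(r)\ge1$, so $1\le n/r\le n\Delta^2$ and
\[
\Delta^2r\le180^2L\big(q+2\log(n\Delta^2)\big)
\le\kappa_L\big(q+\log(n\Delta^2)\big).
\]

\paragraph{Proof of (d).}
By optimality \eqref{eq:cut} is nonnegative at $s=\tau_k^*$, so
\[
|\bC(\btheta,\bt)|\le|\bC(\bY,\bt)|+|\bC(\beps,\bt)|
\le(\sqrt L+\ell)\,\psi(V(\bt)).
\]
This completes the proof of Proposition~\ref{prp:global}.\qed

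\subsection{Localized analysis (Proof of Proposition~\ref{prp:local})}

Keep $\tau,\Delta,\lambda,\xi,r,h$ as in the proof of (c), and let
$D=2x/\xi^2=7200\,x/\Delta^2$. Let $\cE$ be the event that
\[
|\ol\epsilon_{\tau:\tau+j}|\le\xi\quad\text{and}\quad
|\ol\epsilon_{\tau-j:\tau}|\le\xi
\]
for all integers $j\ge D$ for which the mean in question is defined. Let $S_j$
be the sum of the first $j$ noise variables on one side of $\tau$, taken with
either sign. Then $\exp(\xi S_j-\xi^2j/2)$ is a supermartingale, and it exceeds
$e^{\xi^2D/2}=e^x$ if $S_j>\xi j$ and $j\ge D$. Ville's inequality for these
four walks gives $\P(\cE^c)\le4e^{-x}$. It remains to show that $d_k<D$ on
$\cA\cap\cE$.

Suppose instead that $d:=d_k\ge D$. By symmetry, assume that
$b=\tau+d\in\wh\btau$ and that $\btheta$ vanishes on $[\tau,\tau^*_{k+1})$. Let
$a<b<c$ be consecutive in $\wh T$, and put $u=\ol Y_{a:b}$ and $v=\ol Y_{b:c}$.

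No point of $\wh T$ is closer to $\tau$ than $b$, so $a\le\tau-d$. By
\eqref{eq:d}, $1\le d<r$, hence $h<2r$, and \eqref{eq:r} gives
$d+h<3r<\eta_L\lambda$. Proposition~\ref{prp:global}(a) then shows that $c>b+h$.
We now bound three means.
\begin{itemize}
\item On $\cE$ we have $|\ol Y_{\tau:b}|\le\xi$.

\item The sum of $\bY$ over $[b,b+h)$ is a difference of two noise sums that
start at $\tau$. Thus $|\ol Y_{b:b+h}|\le(2d+h)\xi/h\le3\xi$, and
Lemma~\ref{lem:res} gives $|v|\le4\xi$.

\item Let $s=a\vee(\tau-h)$, so that $d\le\tau-s\le\lambda$. At least half of
$[s,b)$ lies to the left of $\tau$, hence
$|\ol\theta_{s:b}|\ge|\Delta|/2=30\xi$. On $\cE$ we have
$|\ol\epsilon_{s:b}|\le\xi$. Also $|\ol Y_{s:b}-u|\le\xi$, trivially if $s=a$
and by Lemma~\ref{lem:res} otherwise. Thus $|u|\ge28\xi$.
\end{itemize}
The tangent inequality of Lemma~\ref{lem:env}, applied at the point $\tau$, now
gives
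\[
24\xi\le|u-v|\le4\,|\ol Y_{\tau:b}-v|\le20\xi ,
\]
a contradiction.\qed

\appendix
\section{Proof of the deviation inequality}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\delta=((\ell-1)/8)^4$ and $Z_{a:b}=\sqrt{b-a}\;\ol\epsilon_{a:b}$. For a
triad $\bt$, write $m=t_2-t_1$, $M=t_3-t_2$ and $g=m\wedge M$, and set
\[
\chi(\bt)=\big(Z_{t_1:t_2}^2+Z_{t_2:t_3}^2\big)^{1/2},\qquad
\Lambda=\max_{\bt}\frac{\chi(\bt)}{\psi(g)} .
\]
The Cauchy--Schwarz inequality gives $|\bC(\beps,\bt)|\le\chi(\bt)$, and
$\psi(g)\le\psi(V(\bt))$. So $\cA$ holds whenever $\Lambda\le\ell$.

\medskip\noindent\textbf{Step 1: averaging.}
Let $Z=Z_{a:b}$, and let $G$ be an independent standard normal variable. Since
$\E e^{sZ}\le e^{s^2/2}$,
\[
\E e^{(1-\delta)Z^2/2}=\E e^{\sqrt{1-\delta}\,GZ}
\le\E e^{(1-\delta)G^2/2}=\delta^{-1/2}.
\]
By independence, $\E e^{(1-\delta)\chi^2(\bt)/2}\le1/\delta$. The weights
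$w(\bt)=\delta^2n^{-1-2\delta}(mM)^{\delta-1}$ have total at most $1$, because
$t_2$ takes at most $n$ values and $\sum_{m=1}^nm^{\delta-1}\le n^\delta/\delta$.
By Markov's inequality, outside an event of probability at most
$2\delta^{-6}e^{-q/2}$,
\begin{equation}\label{eq:W}
\sum_{\bt}w(\bt)\,e^{(1-\delta)\chi^2(\bt)/2}\le\tfrac12\delta^5e^{q/2}.
\end{equation}
This is the probability announced in the lemma. We show that \eqref{eq:W}
implies $\Lambda\le\ell$.

\medskip\noindent\textbf{Step 2: a good neighbor.}
Fix a triad $\bt$ attaining $\Lambda$. Consider the integer triples $\bt'$ with
\[
0\le t_1'-t_1<\delta m,\qquad 0\le t_2-t_2'<\delta g,\qquad
0\le t_3-t_3'<\delta M .
\]
There are at least $\delta^3mMg$ of them. They are triads with lengths $m'\le m$
and $M'\le(1+\delta)M$, so that $w(\bt')\ge w(\bt)/2$. Their total weight is
therefore at least $\frac12\delta^5(g/n)^{1+2\delta}$. By \eqref{eq:W}, one of
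them satisfies
\[
(1-\delta)\chi^2(\bt')\le q+2(1+2\delta)\log(n/g)\le(1+2\delta)\psi^2(g).
\]

\medskip\noindent\textbf{Step 3: absorbing the error.}
An interval of length $j\le n/3$ is adjacent, within $[1,n]$, to another
interval of length $j$. Its noise sum is thus at most $\Lambda\phi(j)$ in
absolute value. The noise sums over $[t_1,t_2)$ and $[t_1',t_2')$ differ by the
sums over two intervals of length less than $\delta m$. By \eqref{eq:psi}, they
differ by at most $2\Lambda\delta^{1/4}\phi(m)$. The same holds for $[t_2,t_3)$
and $[t_2',t_3')$, with $M$ in place of $m$. Divide by $\sqrt m$ and $\sqrt M$
respectively, and use $\psi(m)\vee\psi(M)=\psi(g)$. The triangle inequality in
$\mathbb R^2$ gives
\[
\chi(\bt)\le\sqrt{1+\delta}\,\chi(\bt')+2\sqrt2\,\delta^{1/4}\Lambda\,\psi(g).
\]
As $(1+\delta)(1+2\delta)/(1-\delta)\le(1+3\delta)^2$, Step~2 yields
$\Lambda(1-3\delta^{1/4})\le1+3\delta$. Since $\ell\le2$, we also have
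$\ell(1-3\delta^{1/4})\ge1+(\ell-1)/4\ge1+3\delta$. Hence $\Lambda\le\ell$.
\end{proof}

\paragraph{The bound with leading constant 2.}
Let $x\in(0,1)$. For each integer $j\ge1$, apply Lemma~\ref{lem:noise} with
$\ell=1+1/j$ and $q=q_j=2\log(4j^2(8j)^{24}/x)$. The failure probabilities sum
to at most $\sum_jx/(2j^2)<x$. Given $\bt$, let $y=\log(n/V(\bt))\ge\log4$ and
choose $j=\lceil y\rceil$. With probability at least $1-x$, all triads then
satisfy
\[
\bC^2(\beps,\bt)\le(1+1/j)^2(q_j+2y)\le2y+6+4q_j
\le2y+C\big(1+\log y+\log(1/x)\big)
\]
for a numerical constant $C$. This implies Lemma~9 of~\cite{vflr}.

\end{document}
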